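\documentclass{article}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\def\qed{\ \hfill\fbox{}}

\title{{\bf Coloring Artemis graphs by trimming neighbourhoods}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Artemis graph is a graph with no odd hole, no antihole of length at
least five, and no prism.  L\'ev\^eque, Maffray, Reed and Trotignon
showed, using a structure theorem of Maffray and Trotignon, that an
Artemis graph with $n$ vertices and $m$ edges can be colored optimally
in time $O(n^2m)$.  We give a short proof of this result from first
principles.  It rests on a closure property of the class: if a vertex
$t$ has no neighbour in a connected set $Z$, one may delete all the
edges that join $t$ to vertices with no neighbour in $Z$.
\end{abstract}

\section{Introduction}

Let $\chi(G)$ and $\omega(G)$ be the chromatic number and the clique
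number of a graph $G$.  To \emph{contract} two non-adjacent vertices
$a,b$ is to replace them by a single vertex whose neighbourhood is the
union of theirs; the result is written $G/ab$.  If all chordless paths
from $a$ to $b$ have an even number of edges, then $\{a,b\}$ is an
\emph{even pair}, and by a theorem of Fonlupt and Uhry \cite{fonuhr}
its contraction changes neither $\chi$ nor $\omega$.  So a graph can be
colored optimally once we know how to reduce it to a clique by such
contractions.  Following Bertschi \cite{ber}, a graph is
\emph{perfectly contractile} when all its induced subgraphs can be
reduced in this way.

A \emph{hole} is an induced cycle of length at least four, and its
complement is an \emph{antihole} of the same length.  A \emph{prism} is
formed by two disjoint triangles $x_1x_2x_3$ and $y_1y_2y_3$ and three
disjoint paths, the \emph{rungs}, joining $x_i$ to $y_i$ for $i=1,2,3$;
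it has no further edges.  The class ${\cal A}$ of \emph{Artemis graphs}
is defined by forbidding, as induced subgraphs, the odd holes, the
antiholes of length at least five, and the prisms.  Everett and Reed
conjectured that these graphs are perfectly contractile (see
\cite{eps}).  Maffray and Trotignon \cite{maftro} proved this, and
L\'ev\^eque, Maffray, Reed and Trotignon \cite{lmrt} obtained the
following bound for the resulting algorithm.

\begin{theorem}\label{thm:main}
Given a graph $G\in{\cal A}$ with $n$ vertices and $m\ge 1$ edges, one
can color $G$ with $\omega(G)$ colors, hence optimally, in time
$O(n^2m)$.
\end{theorem}

The only proof we know of is the one formed by \cite{maftro} and
\cite{lmrt} together.  It starts from the Roussel--Rubio lemma
\cite{rourub} (see \cite{chu,trovus} for short proofs) and several
variants of it.  It then builds a maximal ``interesting set'' and a
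minimal ``outer path'', shows that two relations defined by odd paths
are partial orders, and proves that their maximal elements form an even
pair whose contraction creates no prism.  Chudnovsky and Seymour
\cite{chusey} adapted this approach to shorten the proof of the strong
perfect graph theorem.

Our purpose is to prove Theorem~\ref{thm:main} more simply, and without
using any earlier result.  One closure property of ${\cal A}$,
Lemma~\ref{lem:trim}, takes the place of the Roussel--Rubio lemma and
its variants, of the interesting sets, and of the partial orders.  The
search for a pair becomes a single loop of at most $2n$ rounds, each
taking linear time.  The general plan is still that of
\cite{maftro,lmrt}; Section~\ref{sec:analogy} says what is borrowed.

A vertex \emph{sees} its neighbours and \emph{misses} the other
vertices.  For a set $X$ of vertices, $N(X)$ consists of the vertices
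outside $X$ that have a neighbour in $X$.  A set is \emph{connected} if
it is non-empty and induces a connected subgraph.  The empty set counts
as a clique.  ``Contains'' always refers to induced subgraphs, the
length of a path is counted in edges, and $P[x,y]$ is the subpath of $P$
between $x$ and $y$.

A \emph{pyramid} is formed by a triangle and three paths that join its
vertices to a further vertex, the \emph{apex}; the paths share only the
apex, at most one of them has length $1$, and there are no further
edges.  Two of the paths have the same parity and so induce an odd hole.
Hence no graph in ${\cal A}$ contains a pyramid.  Note that deleting one
edge of a triangle of a prism leaves a pyramid.

\section{The method}

Let $t$ be a vertex and let $Z$ be a connected set that includes neither
$t$ nor any neighbour of $t$.  \emph{Trimming $t$ by $Z$} means deleting
the edges $tv$ with $v\notin N(Z)$.  The neighbourhood of $t$ thus
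becomes $N(t)\cap N(Z)$.

\begin{lemma}\label{lem:trim}
The class ${\cal A}$ is closed under trimming.
\end{lemma}

For $S\subseteq V(G)$, let $G+S$ be the graph obtained by adding to $G$
a new vertex, always called $w$, with neighbourhood $S$.  Say that $S$
is \emph{safe} in $G$ if $G+S\in{\cal A}$.  Trimming $w$ gives the
following consequence of Lemma~\ref{lem:trim}.

\begin{lemma}\label{lem:shrink}
If $S$ is safe in $G$ and $Z\subseteq V(G)\setminus S$ is connected,
then $S\cap N(Z)$ is safe in $G$.
\end{lemma}

A \emph{safe pair} is a safe set made of two non-adjacent vertices.  It
is an even pair, since an odd chordless path between its vertices would
form an odd hole with $w$.

\begin{lemma}\label{lem:contract}
If $\{a,b\}$ is a safe pair of $G$, then $G/ab\in{\cal A}$ and
$\omega(G/ab)\le\omega(G)$.
\end{lemma}

Lemmas~\ref{lem:trim} and~\ref{lem:contract} are proved in
Sections~\ref{sec:trim} and~\ref{sec:contract}.  In
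Section~\ref{sec:find} we show, by repeatedly shrinking a safe set, that
every graph in ${\cal A}$ other than a clique has a safe pair, and that
one can be found in time $O(n(n+m))$.

Theorem~\ref{thm:main} follows.  Isolated vertices can be set aside and
given any color at the end, so assume that $n\le 2m$.  Find and contract
safe pairs until the graph is a clique.  By Lemma~\ref{lem:contract} the
graph stays in ${\cal A}$ and the final clique has at most $\omega(G)$
vertices.  Each of them stands for a stable set of $G$, and these sets
are our color classes.  There are fewer than $n$ contractions and none
increases the number of edges, so the total time is $O(n^2m)$.  The same
argument shows that the graphs in ${\cal A}$ are perfectly contractile.

\section{Trimming a vertex}\label{sec:trim}

A \emph{cap} of a hole $H$ is a vertex outside $H$ that has exactly two
neighbours in $H$, these being adjacent.

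\begin{lemma}\label{lem:cap}
In a graph of ${\cal A}$, let $v$ be a cap of a hole $H$, with
neighbours $x,y\in H$.  Then every path from $v$ to $H\setminus\{x,y\}$
has an interior vertex that sees $x$ or $y$.
\end{lemma}
\emph{Proof.} Take a shortest path that violates the statement, and let
$u$ be its last vertex but one.  The path is chordless, $u\neq v$, and
$u$ is the only interior vertex with a neighbour in $H$.  Go round $H$
from $x$ to $y$ avoiding the edge $xy$, and let $h$ and $h'$ be the
first and the last neighbour of $u$ that are met.  If $h=h'$, there is a
pyramid with triangle $vxy$ and apex $h$.  If $h,h'$ are adjacent, there
is a prism with triangles $vxy$ and $uhh'$.  Otherwise there is a
pyramid with triangle $vxy$ and apex $u$.  \qed

\medskip

When $t$ is trimmed by $Z$, we call the vertices of $Z\cup N(Z)$
\emph{marked}, and we put $S=N(t)\cap N(Z)$.  So $S$ is exactly the set
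of marked vertices that see $t$.  Unless stated otherwise, adjacency
refers to the graph $G$ before trimming.

\begin{lemma}\label{lem:odd}
Trimming a vertex in a graph $G\in{\cal A}$ creates no odd hole.
\end{lemma}
\emph{Proof.} Otherwise $G\setminus t$ contains a chordless path $P$, of
odd length at least $3$, whose ends $a,b$ are in $S$ and whose interior
avoids $S$.  This remains true if we replace $Z$ by the interior of a
shortest path from $a$ to $b$ through $Z$.  So we may assume that
$Z=\{z_1,\ldots,z_p\}$, where $a$-$z_1$-$\cdots$-$z_p$-$b$ is a
chordless path.

Call \emph{$t$-edge} an edge whose two ends see $t$.  The neighbours of
$t$ cut $P$ into subpaths.  Each of these is a $t$-edge, or forms a hole
with $t$ and so is even.  Hence $P$ has an odd number of $t$-edges.

Now cut $P$ at its marked vertices instead.  One of the pieces, $Q$, has
an odd number of $t$-edges.  It is not a single edge, for then both its
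ends would be in $S$.  So each end of $Q$ has an unmarked neighbour, and
therefore lies in $N(Z)$.  Joining the ends of $Q$ by a shortest path
through $Z$ gives a hole $H$ with an odd number of $t$-edges.  If $t$
had three or more neighbours in $H$, they would cut $H$ into $t$-edges
and even paths, and $H$ would be odd.  So $t$ is a cap of $H$, and its
two neighbours $x,y\in H$ are on $Q$.

Since $a$ misses $b$, we may assume that $b\notin\{x,y\}$, and so
$b\notin H$.  Each of $x,y$ is then either equal to $a$ or unmarked, and
in the latter case both its neighbours on $P$ are in $Q$.  It follows
that $x$ and $y$ miss $b$ and all of $z_2,\ldots,z_p$.  Let $i$ be the
largest index with $z_i\in H$.  The path
$t$-$b$-$z_p$-$\cdots$-$z_i$ contradicts Lemma~\ref{lem:cap}.  \qed

\medskip

\noindent\emph{Proof of Lemma~\ref{lem:trim}.} Suppose that trimming $t$
by $Z$ turns $G\in{\cal A}$ into a graph $G'\notin{\cal A}$.  Choose
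such an example with $|Z|$ minimum and, subject to this, with $|V(G)|$
minimum.  By Lemma~\ref{lem:odd}, $G'$ contains an antihole of length at
least $6$ or a prism, and any such subgraph includes $t$.

\medskip

\emph{Case 1: $G'$ contains an antihole of length at least $6$.} List
its vertices as $t,u,r_1,\ldots,r_k,v$ along the complementary cycle.
Then $k\ge 3$, all the $r_i$ are in $S$, and $u,v\notin S$.  As this is
not an antihole of $G$, we may assume that $t$ sees $u$.  So $u$ is
unmarked.

Suppose that $Z=\{z\}$.  Then $z$ sees every $r_i$ and misses $u$; in
particular $z\neq v$.  If $z$ misses $v$, then $z,u,r_1,\ldots,r_k,v$ is
an antihole of $G$.  If $z$ sees $v$, then $t$ misses $v$, and
$t,z,u,r_1,\ldots,r_k,v$ is an antihole of $G$.

So $|Z|\ge 2$.  In $G$, trim $u$ by $\{r_1\}$ and delete $r_1$.  The
resulting graph $G_1$ is in ${\cal A}$, by the minimality of $|Z|$.  No
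edge with an end in $Z$ has been lost except at $r_1$.  Hence trimming
$t$ by $Z$ in $G_1$ produces the antihole $t,u,r_2,\ldots,r_k,v$, of
length at least $5$.  This contradicts the minimality of $|V(G)|$.

\medskip

\emph{Case 2: $G'$ contains no such antihole, but contains a prism
$\Pi$.} Let $P_i$ be the rung from $x_i$ to $y_i$.  We may assume that
$t\in P_3$ and $t\neq x_3$.  Let $a$ be the neighbour of $t$ on
$P_3[x_3,t]$, and let $B$ be the set of the other neighbours of $t$ in
$\Pi$.  Thus $B=\{y_1,y_2\}$ if $t=y_3$, and otherwise $B$ consists of
one vertex of $P_3$.  We have $S\cap\Pi=\{a\}\cup B$.

Let $z_1$-$\cdots$-$z_p$ be the interior of a shortest path from $a$ to
$B$ through $Z$.  If $t$ is trimmed by $\{z_1,\ldots,z_p\}$ instead of
$Z$, then $\Pi$ either survives or loses one edge of a triangle, which
makes it a pyramid.  So $Z=\{z_1,\ldots,z_p\}$ by the minimality of
$|Z|$.  Consequently, the only neighbour of $a$ in $Z$ is $z_1$, and the
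only neighbour in $Z$ of each vertex of $B$ is $z_p$.

The vertex $x_3$ is a cap of the hole $P_1\cup P_2$.  For $X=Z$, and
also for $X=\{t\}$, there is a path from $x_3$ to $y_1$ with interior in
$(P_3\setminus t)\cup X$.  By Lemma~\ref{lem:cap}, some vertex of $X$
sees $x_1$ or $x_2$.  Since $x_1,x_2\notin S$, we may assume that
\[
\mbox{$x_1$ is marked and misses $t$, while $x_2$ is unmarked and sees
$t$.}
\]
In particular $x_1\notin Z$.  Moreover $t$ sees $x_3$.  For otherwise
the edge $tx_2$, a chordless path from $t$ to $x_3$ with interior in
$P_3[x_3,t]$, and a chordless path from $t$ to $x_1$ with interior in
$P_1\cup P_3[t,y_3]$ would form a pyramid with apex $t$.

The hole $P_2\cup P_3$ of $G'$ is even.  So removing $t$ from it leaves
an even path $Q$, from $a$ to a vertex $b\in B$.  It consists of
$Q[a,x_3]$, the edge $x_3x_2$, and $Q[x_2,b]$, and therefore one of
these two subpaths is odd.  If we trim $t$ by $Z\cup\{x_1\}$ in $G$, the
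neighbours that $t$ keeps on $Q$ are exactly $a,x_3,x_2,b$.  By
Lemma~\ref{lem:odd}, the odd subpath is a single edge.

Suppose that $Q[a,x_3]$ is an edge.  Then $x_3\notin S$, so $x_3$ is
unmarked.  Let $j$ be the smallest index such that $x_1$ sees $z_j$.
The cycles
\[
a\,z_1\cdots z_j\,x_1\,x_3 \qquad\mbox{and}\qquad
a\,z_1\cdots z_j\,x_1\,x_2\,t
\]
are holes of $G$ of different parities, a contradiction.

So $Q[x_2,b]$ is an edge, which means that $t=y_3$ and $P_2=x_2y_2$.
Let $j$ be the largest index such that $x_1$ sees $z_j$.  The cycle
$x_2\,x_1\,z_j\cdots z_p\,y_2$ is a hole, so it is even.  The cycles
\[
t\,x_2\,x_1\,z_j\cdots z_p\,y_1 \qquad\mbox{and}\qquad
t\,x_3\,x_1\,z_j\cdots z_p\,y_2
\]
are longer by one, so each has a chord.  For the first, the chord can
only be $x_1y_1$.  For the second, it can only join $x_3$ to $Z$; so
$x_3\in S$, that is, $x_3=a$.  Now all three rungs of $\Pi$ are edges.
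Thus $\Pi$ is an antihole of length $6$, which is excluded in this case.
\qed

\section{Contracting a safe pair}\label{sec:contract}

\noindent\emph{Proof of Lemma~\ref{lem:contract}.} Put $G^+=G+\{a,b\}$
and let $c$ be the contracted vertex.  We first observe:

\begin{quote}
$(*)$ If $K\cup\{c\}$ is a clique of $G/ab$, with $c\notin K$, then one
of $a,b$ sees all of $K$.
\end{quote}
Indeed, otherwise some $x\in K$ misses $b$, some $y\in K$ misses $a$,
and $w\,a\,x\,y\,b$ is an odd hole of $G^+$.  The inequality
$\omega(G/ab)\le\omega(G)$ follows from $(*)$.

Now take a smallest graph $G$ with a safe pair $\{a,b\}$ such that
$G/ab$ contains an odd hole, a prism, or an antihole of length at least
$6$; call this subgraph $F$.  Then $c\in F$.  Neither $a$ nor $b$ sees
all the neighbours of $c$ in $F$, since $G$ contains no copy of $F$.

Suppose that $F$ is an antihole of length at least $6$, and let $c,u,r$
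be consecutive on the complementary cycle.  In $G^+$, trim $u$ by
$\{r\}$ and delete $r$.  By Lemma~\ref{lem:trim} we get a graph
$G_1+\{a,b\}$ of ${\cal A}$.  In $G_1/ab$ the vertices of $F\setminus r$
form an antihole of length at least $5$, contrary to the minimality of
$G$.

Suppose that $c$ has degree $2$ in $F$.  One of its neighbours sees $a$
and not $b$, and the other sees $b$ and not $a$.  Replacing $c$ by the
path $a$-$w$-$b$ gives an odd hole or a prism in $G^+$.

In the remaining case $F$ is a prism and $c$ lies in a triangle
$y_1y_2c$.  Let $u$ be the third neighbour of $c$.  By $(*)$ we may
assume that $a$ sees $y_1$ and $y_2$.  Then $u$ misses $a$ and sees $b$,
so $b$ sees at most one of $y_1,y_2$.  If it sees one, replacing $c$ by
$b$ gives a pyramid in $G$.  If it sees none, replacing $c$ by
$a$-$w$-$b$ gives a prism in $G^+$.  \qed

\section{Finding a safe pair}\label{sec:find}

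The algorithm maintains an induced subgraph $H$ of $G$ and a set
$S\subseteq V(H)$.  In this section neighbourhoods are taken in $H$, and
to \emph{shrink by $X$} is to replace $S$ by $S\cap N(X)$.

\begin{quote}
{\bf Algorithm Find\_Safe\_Pair}

{\it Input:} A graph $G\in{\cal A}$ that is not a clique.

{\it Output:} A safe pair of $G$.

{\it Method:} Set $H:=G$ and $S:=V(G)$.  Carry out the steps below in
order.  As soon as a step has modified $H$ or $S$, start a new round at
Step~1.

{\it Step~1.} If $S\neq V(H)$, go to Step~2.  If every component of $H$
is a clique, return two non-adjacent vertices of $S$.  Otherwise let $t$
be the middle vertex of a chordless path of length $2$ in $H$, shrink by
$\{t\}$, and delete $t$ from $H$.

{\it Step~2.} Take a component $R$ of $H\setminus S$.  If $N(R)$ is a
clique, delete $R$ from $H$.

{\it Step~3.} Take non-adjacent vertices $a,b\in N(R)$ and a shortest
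path $a$-$z_1$-$\cdots$-$z_p$-$b$ with interior in $R$.  Put
$Z=\{z_1,\ldots,z_p\}$.  If $p=1$, shrink by $Z$ and delete $z_1$ from
$H$.

{\it Step~4.} If one of $Z$, $Z\setminus z_1$, $Z\setminus z_p$ is a set
$X$ such that $S\cap N(X)$ is neither $S$ nor a clique, shrink by $X$.

{\it Step~5.} Put $A=S\setminus N(Z\setminus z_1)$ and $B=S\setminus
N(Z\setminus z_p)$.  If $H\setminus(S\cup N(a))$ or $H\setminus(S\cup
N(b))$ has a component $X$ with neighbours in both $A$ and $B$, shrink
by $X$.  Otherwise return $\{a,b\}$.
\end{quote}

\begin{lemma}\label{lem:correct}
Algorithm Find\_Safe\_Pair stops within $2n$ rounds and returns a safe
pair.
\end{lemma}
\emph{Proof.} Call a path \emph{long} if it is chordless and has length
at least $3$.  We show that every round but the last decreases
$|V(H)|+|S|$ and preserves these two properties:
\begin{enumerate}
\item[(i)] $S$ is safe in $H$ and is not a clique;
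\item[(ii)] every long path of $G$ with both ends in $S$ lies in $H$.
\end{enumerate}
They hold at the start, because no forbidden subgraph has a vertex that
sees all the others.

After Step~1, the new graph $H+S$ is isomorphic to the old $H$, so $S$
is safe.  In the other steps $S$ stays safe by Lemma~\ref{lem:shrink}
and because ${\cal A}$ is closed under deleting vertices.  A vertex
deleted in Step~1 or~3 sees all of the new set $S$, so it is on no long
path with both ends in that set.  Nor can such a path meet a component
deleted in Step~2, since it would enter and leave it at two adjacent
vertices.  So (ii) is preserved.  In Steps~1--4 it is clear that $S$
does not become a clique and that $|V(H)|+|S|$ decreases.

Suppose that Step~5 is reached; then $p\ge 2$.  The set $S\cap N(Z)$
includes $a$ and $b$, so by Step~4 it equals $S$.  Hence each vertex of
$A$ has $z_1$ as its only neighbour in $Z$, and each vertex of $B$ has
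$z_p$ as its only neighbour in $Z$.  In particular $A\cap B=\emptyset$.
Since $a\in A$ and $b\in B$, Step~4 also shows that $S\setminus A$ and
$S\setminus B$ are cliques.  The hole $w\,a\,z_1\cdots z_p\,b$ of $H+S$
is even, so $p$ is odd.  Therefore there is no edge between $A$ and $B$,
as it would form an odd hole with $Z$.  So if Step~5 shrinks $S$, the
new set is not a clique; and it is smaller, having lost $a$ or $b$.

It remains to consider the pair $\{a,b\}$ that is returned.  We claim
that \emph{every long path $P$ of $G$ from $a$ to $b$ lies in $H$ and
has no interior vertex in $S$}.  By (ii), $P$ lies in $H$.  If the
algorithm stops in Step~1, there is no such path, so let it stop in
Step~5.  The vertices of $S\setminus(A\cup B)$ see both $a$ and $b$, so
none is on $P$.  Let $a'$ be the last vertex of $P$ in $A$, and let $b'$
be the first vertex of $B$ after it.  The interior $Y$ of $P[a',b']$ is
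non-empty and disjoint from $S$.  If $a'\neq a$, then $a$ has no
neighbour in $Y$, because $P$ is chordless.  Then $Y$ lies in a
component of $H\setminus(S\cup N(a))$ with neighbours in $A$ and in $B$,
and Step~5 would have shrunk $S$.  So $a'=a$, and in the same way
$b'=b$.  This proves the claim.

Finally, suppose that $G+\{a,b\}$ contains a forbidden subgraph $F$.  It
includes $w$, which has degree $2$.  So $F$ is an odd hole, or a prism
with $w$ in the interior of a rung.  In both cases $F\setminus w$ is a
union of long paths from $a$ to $b$.  By the claim, $F\setminus w$ lies
in $H$ and meets $S$ only in $a$ and $b$.  Thus $H+S$ contains $F$,
contrary to (i).  \qed

\begin{lemma}\label{lem:time}
Algorithm Find\_Safe\_Pair runs in time $O(n(n+m))$.
\end{lemma}
\emph{Proof.} By Lemma~\ref{lem:correct} it is enough to perform one
round in time $O(n+m)$.  In that time we can compute the neighbourhood
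of a set, the components of an induced subgraph, or a shortest path.  By
counting the neighbours that each vertex of a set has inside the set, we
can also decide whether it is a clique, and find two non-adjacent
vertices in it if it is not.  In Step~1, this count is made for all
components at once, and $t$ is the second vertex of a shortest path
between two non-adjacent vertices of one component.  In Step~5, one scan
of the edges at $A\cup B$ tells which components have neighbours in $A$
and which have neighbours in $B$.  So a round consists of a bounded
number of linear-time operations.  \qed

\medskip

The proof of Theorem~\ref{thm:main} is now complete.

\section{Relation between safe sets and interesting sets}
\label{sec:analogy}

Nothing in this section is needed above.  For a set $T$ that is
connected in the complement of $G$, let $C(T)$ be the set of vertices
that see all of $T$.  In \cite{maftro,lmrt}, $T$ is called
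\emph{interesting} when $C(T)$ is not a clique, and the even pair is
sought inside $C(T)$.

\begin{lemma}\label{lem:int}
If $G\in{\cal A}$ and $T$ is connected in the complement of $G$, then
$C(T)$ is safe in $G\setminus T$.
\end{lemma}
\emph{Proof.} Order $T$ as $t_1,\ldots,t_k$ so that each vertex after
the first misses an earlier one.  The set $N(t_1)$ is safe in
$G\setminus t_1$.  Apply Lemma~\ref{lem:shrink} with $Z=\{t_i\}$ for
$i=2,\ldots,k$ in turn.  \qed

\medskip

In particular, every chordless path of $G\setminus T$ that has odd
length at least $3$ and both ends in $C(T)$ has an interior vertex in
$C(T)$.  This is the Roussel--Rubio lemma for the class ${\cal A}$.
Lemma~\ref{lem:int} uses trimming by single vertices only.  Followed by
the deletion of that vertex, this is the contraction of an edge of the
complement, which Kim \cite{kim} calls co-contraction.  Lemmas~2.2, 2.5
and~2.6 of \cite{maftro} (in the numbering of the arXiv version) contain
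the substance of this special case.  What appears to be new is that $Z$
may be any connected set.  It allows Step~5 to discard an unsuitable
vertex $a$ or $b$ and go on, where \cite{maftro,lmrt} have to identify
the right vertices by means of partial orders.

Several other ingredients come from earlier work.  Paths with ends in
$S$ and interior outside $S$, the cliques $A$ and $B$ attached to such a
path, and the descent into the subgraph induced by $S$ are all taken
from \cite{maftro,lmrt}.  Adding a vertex in order to express parity
conditions is a familiar device, used for even pairs in \cite{maftro}.
Lemma~\ref{lem:cap} is a standard argument, close to Lemma~2.7 of
\cite{maftro}, and the counting of $t$-edges is the one found in proofs
of the Roussel--Rubio lemma.  Lastly, safe pairs are special even pairs
in the sense of \cite{eps,maftro}, so Lemma~\ref{lem:contract} is known
from \cite{eps}; its proof was included for completeness.

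\end{document}
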